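# A Short Proof of the Structure Theorem for Quotients of K3 Surfaces by Involutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of D.-Q. Zhang, a K3 surface with a non-symplectic involution having a fixed point is the canonical resolution of a double covering, either of a log del Pezzo surface of index ≤ 2 or of a rational elliptic surface. We give a short proof that uses only classical surface theory. In the difficult case, where all fixed curves are rational, the key fact is that a forest has fewer edges than vertices.

## Introduction

Throughout, $X$ is a smooth complex projective K3 surface and $\sigma$ is an involution acting as $-1$ on $H^0(X,K_X)$. We write $\pi:X\to S:=X/\sigma$ for the quotient map and $B:=\pi(X^\sigma)$ for its branch locus.

The models for $\pi$ are the double coverings $\pi_c:X_c\to S_c$ branched along a divisor $B_c\in|-2K_{S_c}|$ of one of the following kinds.

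**(P)** $S_c$ is a log del Pezzo surface of Cartier index $\le2$, and $B_c$ is a smooth curve of genus $\ge2$ missing $\operatorname{Sing}S_c$.

**(Ea)** $S_c$ is a relatively minimal rational elliptic surface without multiple fibers, and $B_c$ is the sum of two distinct reduced fibers.

**(Eb)** $S_c$ is a relatively minimal rational elliptic surface whose only multiple fiber has type $2I_s$ $(s\ge0)$, and $B_c$ is one reduced fiber.

A reduced fiber is either smooth or of type $I_k$, $II$, $III$ or $IV$. The canonical resolutions of these coverings are described at the beginning of §3 and §4. We prove the main theorem of [Z3].

**Theorem 1** (Zhang). (1) *$S$ is an Enriques surface exactly when $X^\sigma=\emptyset$.*

(2) *If $X^\sigma\neq\emptyset$, then $\pi$ is the canonical resolution of a covering $\pi_c$ given by one line of the following table.*

| $X^\sigma$ | Model | Construction in [Z3] |
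|---|---|---|
| a curve of genus $\ge2$ and $n\ge0$ rational curves | (P) | Lemma 3.2 |
| two elliptic curves | (Ea), both branch fibers smooth | Lemma 4.1 |
| one elliptic curve | (Eb), branch fiber smooth | Lemma 5.1 |
| an elliptic curve and $n\ge1$ rational curves | (Ea), exactly one branch fiber smooth | Lemma 6.1 |
| $n\ge1$ rational curves | (Ea) or (Eb), no branch fiber smooth | Lemma 2.4 |

*In the second and third lines $\pi=\pi_c$. In every line there is a commutative diagram*

$$\begin{array}{ccc}X&\xrightarrow{\ f\ }&X_c\\ {\scriptstyle\pi}\downarrow\ &&\ \downarrow{\scriptstyle\pi_c}\\ S&\xrightarrow{\ g\ }&S_c\end{array}$$

*in which $f$ is the minimal resolution and $g$ is a resolution.*

The bounds on $n$ that accompany these constructions in [Z3] also follow quickly.

**Corollary 2.** *$X^\sigma$ has at most $10$ components, and at most $9$ in case* (Eb). *If it has $10$, then nine are rational, the tenth has genus $\gamma\le2$, and $\rho(X)\ge20-\gamma$.*

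We do not treat the separate results of [Z3] on the families with ten fixed curves and on log Enriques surfaces.

**Remark 3.** (1) The difficulty of Theorem 1 lies in the last line of the table, where no fixed curve moves and an elliptic fibration has to be found. Zhang obtains it from two earlier results on log Enriques surfaces. The first, [Z1, Theorem 3.6], joins all components of $B$ into a single chain by $(-1)$-curves. The second, [GZ] or [Z2, Proposition 3.1], supplies a further curve at an end of that chain. He then examines the action of $\sigma$ on each Kodaira fiber and, for the first line of the table, on each Dynkin diagram.

(2) The surfaces in the last line are now called Coble surfaces of K3 type. They are studied in [DZ] and [DK, Chapter 9]; we quote the latter through [Ko, §3]. In that account, elliptic fibrations correspond to nef isotropic vectors of the Coble–Mukai lattice. Such a vector exists because the lattice is $E_{10}$ and its nef classes form a fundamental domain for a reflection group. The classification of involutions through the K3 lattice is due to Nikulin [N]; see also [AN].

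(3) Our proof needs none of these results. It uses no arithmetic of lattices, no reflection group, and no analysis of $\sigma$ on configurations of curves. We take an *arbitrary* maximal set of disjoint $(-1)$-curves on $S$ and count (Lemma 2.1). This count, together with the use of the single Lemma 1.4 for both the elliptic and the del Pezzo case, is the contribution of this note.

(4) Several ingredients are borrowed. The divisors in Lemma 1.4 are the fibers $(\alpha)$–$(\delta)$ of [Z3, Lemma 1.5]. Pulling such a divisor back to $X$ to make it move is done in [Z3, Lemma 2.9] and [Ko, §3]. The passage to a relatively minimal model in Lemma 3.2 is in the spirit of [DZ, 2.4] and [DK, §9.1]. The contraction in §4 is that of [AN] and [Z3].

Section 1 lists the negative curves on $S$ and three configurations of square zero. Section 2 shows that one of these configurations occurs when all components of $B$ are rational. Sections 3 and 4 identify the elliptic and the del Pezzo models, and §5 assembles the proofs.

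## §1. Preliminaries

Curves are irreducible and reduced. A $(-k)$-curve is a smooth rational curve of self-intersection $-k$. We write $\sim$ for linear and $\equiv$ for numerical equivalence.

Besides Riemann–Roch, adjunction, the Hodge index theorem and the criteria of Castelnuovo and Nakai, the proof of Theorem 1 uses three classical facts.

**(F1)** A smooth rational surface has torsion-free Picard group of rank $10-K^2$. If it has no $(-1)$-curve, it is $\mathbf P^2$ or a Hirzebruch surface, so $K^2\ge8$ [BHPV, Chapter VI].

**(F2)** Let $T\to\mathbf P^1$ be a relatively minimal rational elliptic surface, with general fiber $\Phi$ and multiple fibers $m_i\Phi_i$. Then
$$K_T\sim-\Phi+\sum(m_i-1)\Phi_i,$$
and each $\Phi_i$ has type $I_s$ for some $s\ge0$. A divisor supported on one fiber has square $\le0$, with equality only for rational multiples of that fiber [BHPV, III.8, V.7, V.12].

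**(F3)** On a smooth projective surface, take finitely many disjoint configurations. Suppose each is either an $ADE$ configuration of $(-2)$-curves or a chain of smooth rational curves of self-intersections $\le-2$. Then they can be contracted to a normal projective surface. Their images are, respectively, Du Val points and the cyclic quotient points given by the Hirzebruch–Jung continued fractions ([A]; [BHPV, III.3, III.5]).

Let $T$ be a normal projective surface, and let $\Delta\in|-2K_T|$ be a non-zero reduced divisor in its smooth locus. The *double covering branched along $\Delta$* is
$$\operatorname{Spec}\big(\mathcal O_T\oplus\mathcal O_T(K_T)\big)\to T,$$
with multiplication given by an equation of $\Delta$. The covering surface is normal, since it is $S_2$ and has finitely many singular points.

**Lemma 1.1.** *$S$ is smooth, $B$ is a disjoint union of smooth curves, and $B\sim-2K_S$. If $B=0$, then $S$ is an Enriques surface. If $B\ne0$, then $S$ is rational and $\pi$ is the double covering branched along $B$.*

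*Proof.* At a fixed point, $\sigma$ can be linearized and has determinant $-1$, so it is $(x,y)\mapsto(x,-y)$. Hence $S$ is smooth and $B$ is a smooth divisor. Pushing forward $0\sim K_X\sim\pi^*K_S+X^\sigma$ gives $2K_S+B\sim0$.

Holomorphic forms on $S$ pull back to invariant forms on $X$, so $q(S)=p_g(S)=0$. If $B=0$, then $S$ is therefore an Enriques surface.

If $B\neq0$, then $h^0(2K_S)=h^0(-B)=0$, and $S$ is rational by Castelnuovo's criterion. We have $\pi_*\mathcal O_X=\mathcal O_S\oplus\mathcal O_S(-L)$ with $2L\sim B$, and (F1) gives $L\sim-K_S$. ∎

From here to the end of §4 we assume $B\ne0$.

**Lemma 1.2.** (1) *A component of $B$ of genus $\gamma$ has self-intersection $4(\gamma-1)$.*

(2) *A curve $\Gamma\not\subset B$ with $\Gamma^2<0$ is either a $(-1)$-curve with $\Gamma\cdot B=2$ or a $(-2)$-curve disjoint from $B$.*

*Proof.* For any curve $\Gamma$, adjunction reads
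$$2p_a(\Gamma)-2=\Gamma^2-\tfrac12\,\Gamma\cdot B.$$
In (1) we have $\Gamma\cdot B=\Gamma^2$. In (2) we have $\Gamma\cdot B\ge0$, so the right side is negative. Thus $p_a(\Gamma)=0$ and $\Gamma^2=-2+\frac12\Gamma\cdot B$. ∎

In particular, the rational components of $B$ are $(-4)$-curves, and no $(-1)$-curve or $(-2)$-curve lies in $B$.

**Definition 1.3.** (1) A *null divisor* is a non-zero effective divisor $N$ on $S$ such that $N\cdot\Gamma=0$ for every component $\Gamma$ of $N+B$. Such a divisor is nef, and $N^2=0$.

(2) Let $\mathcal H$ be a set of pairwise disjoint $(-1)$-curves meeting no irrational component of $B$. The graph $G(\mathcal H)$ has the rational components of $B$ as vertices and the members of $\mathcal H$ as edges. Since $H\cdot B=2$, an edge $H$ either joins two vertices $D\neq D'$ with $H\cdot D=H\cdot D'=1$, or is a loop at a vertex $D$ with $H\cdot D=2$. Loops and double edges count as cycles.

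**Lemma 1.4.** *Assume one of the following.*

(i) *$G(\mathcal H)$ contains a cycle.*

(ii) *$G(\mathcal H)$ has a vertex of valence $\ge3$.*

(iii) *There are a $(-2)$-curve $R$ and an edge $H\in\mathcal H$ with $R\cdot H=1$.*

*Then there is a null divisor whose components are among the vertices, the edges and, in case* (iii), *the curve $R$.*

*Proof.* Suppose there is a cycle, with distinct vertices $D_1,\dots,D_k$ and distinct edges $H_1,\dots,H_k$, where $k\ge1$. Put
$$N=\sum_{j=1}^k(D_j+2H_j).$$
Then $N\cdot D_j=-4+4=0$ and $N\cdot H_j=2-2=0$.

Now suppose there is no cycle. In case (ii), three edges $H_1,H_2,H_3$ join a vertex $D_0$ to three other distinct vertices $D_1,D_2,D_3$. Put
$$N=3D_0+\sum_{j=1}^3(D_j+4H_j).$$
Then $N\cdot D_0=-12+12=0$. For $j=1,2,3$ we have $N\cdot D_j=-4+4=0$ and $N\cdot H_j=3+1-4=0$.

In case (iii), $H$ joins two distinct vertices $D_1,D_2$, and $R$ misses $B$. Put
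$$N=D_1+D_2+2R+4H.$$
Then $N\cdot D_j=-4+4=0$, $N\cdot R=-4+4=0$ and $N\cdot H=1+1+2-4=0$.

In all three cases, $N$ contains both ends of each of its edges. So the components of $B$ outside $N$ are disjoint from $N$. ∎

## §2. Branch divisors with only rational components

**Lemma 2.1.** *If all components of $B$ are rational, then $S$ carries a null divisor.*

*Proof.* Write $B=D_1+\dots+D_n$, so that $K_S^2=B^2/4=-n$. Choose a maximal set $\mathcal H$ of pairwise disjoint $(-1)$-curves. This is possible because any such set has at most $\rho(S)$ members.

By Lemma 1.4 we may assume that $G(\mathcal H)$ has no cycle and that all its valences are $\le2$. It is then a forest on $n\ge1$ vertices, so $|\mathcal H|<n$. Let $h:S\to S'$ contract the curves of $\mathcal H$. Then
$$K_{S'}^2=-n+|\mathcal H|<0,$$
so $S'$ contains a $(-1)$-curve $M$ by (F1).

Let $R$ be the proper transform of $M$ on $S$. It is not a component of $B$, because
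$$h(D_i)^2=-4+(\text{valence of }D_i)\le-2.$$
If $M$ missed all the points $h(H)$, $H\in\mathcal H$, then $R$ could be added to $\mathcal H$, contrary to maximality. So the smooth curve $M$ passes through some $h(H)$. This gives $R\cdot H=1$ and $R^2\le-2$. By Lemma 1.2, $R$ is a $(-2)$-curve, and Lemma 1.4(iii) applies. ∎

## §3. Rational elliptic surfaces

We recall Horikawa's *canonical resolution* [H] of a double covering of a smooth surface with reduced branch divisor $\Delta$. Let $\tau$ be the blowing-up of a singular point of $\Delta$, of multiplicity $\mu$, with exceptional curve $E$. Replace $\Delta$ by $\tau^*\Delta-2\lfloor\mu/2\rfloor E$. Repeat until the branch divisor is smooth, and take the double covering. The order in which the points are treated does not affect the result.

For a model (Ea) or (Eb), this process $g:S\to S_c$ leaves a smooth branch fiber untouched. Its effect on a singular branch fiber is shown below. The curves $D_j$ are the components of the new branch divisor.

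| Fiber | Points blown up | Total transform | Number of $D_j$ |
|---|---|---|---|
| $I_k$ | the $k$ nodes | $\sum_{j=1}^k(D_j+2H_j)$ | $k$ |
| $II$ | the cusp | $D_1+2H$ | $1$ |
| $III$ | the point of contact, then the resulting node | $D_1+D_2+2R+4H$ | $2$ |
| $IV$ | the triple point, then the three resulting nodes | $3D_0+\sum_{j=1}^3(D_j+4H_j)$ | $4$ |

These are the blowings-up prescribed in [Z3, Lemmas 2.4 and 6.1]. We now return to $S=X/\sigma$.

**Lemma 3.1.** *If $S$ carries a null divisor $N$, then there is an elliptic fibration $\psi:S\to\mathbf P^1$ with $B$ contained in fibers.*

*Proof.* The divisor $L=\pi^*N$ is non-zero, effective and nef, with $L^2=0$. Riemann–Roch on $X$ gives $h^0(L)\ge2$. Let $|M|$ be the moving part of $|L|$. Since $L$ and $M$ are nef and $L-M$ is effective,
$$0=L^2\ge L\cdot M\ge M^2\ge0.$$
As $M^2=0$ and $|M|$ has no fixed component, $|M|$ has no base point. As $L\cdot M=0$, the Hodge index theorem gives $M\equiv cL$ with $c>0$.

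For each $s\in S$, some member of $|M|$ avoids the finite set $\pi^{-1}(s)$. Hence $|\pi_*M|$ has no base point either. Moreover $\pi_*M\equiv2cN$ is non-zero and has square zero. Stein factorization therefore gives a fibration $\psi$ of $S$ over a curve, which is $\mathbf P^1$ because $q(S)=0$.

A general fiber $\Phi$ is numerically a positive multiple of $N$, so $\Phi\cdot B=0$. Thus $B$ lies in fibers. Also $\Phi\cdot K_S=0$, so $\Phi$ is elliptic. ∎

**Lemma 3.2.** *If $B$ lies in fibers of an elliptic fibration $\psi:S\to\mathbf P^1$, then $\pi$ is the canonical resolution of a covering of type* (Ea) *or* (Eb).

*Proof.* Contract $(-1)$-curves in fibers one at a time, until a relatively minimal fibration is reached:
$$g:\ S=S_r\to S_{r-1}\to\dots\to S_0=S_c.$$
The direct image $B_i$ of $B$ on $S_i$ is a reduced member of $|-2K_{S_i}|$. Put $B_c=B_0$. It is non-zero because $S_c$ is rational.

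We first determine $B_c$. By (F2),
$$B_c\equiv2\Big(1-\sum_i\big(1-\tfrac1{m_i}\big)\Big)\Phi.$$
The coefficient must be positive, so there is at most one multiple fiber. Let $m$ be its multiplicity, with $m=1$ if there is none. Then $B_c\equiv\frac2m\Phi$.

Since $B_c$ lies in fibers and $B_c^2=0$, it is a sum of rational multiples of fibers by (F2). Being reduced, it consists of $a$ distinct reduced fibers and $b$ copies of the support of the multiple fiber. Here $b\in\{0,1\}$, and $b=0$ if $m=1$. Comparing classes gives
$$am+b=2.$$
The only solutions are $(m,a,b)=(1,2,0)$ and $(2,1,0)$. These are the cases (Ea) and (Eb).

We next identify $g$. Let $\tau:S_{i+1}\to S_i$ be one step, with exceptional curve $E$, and let $\mu$ be the multiplicity of $B_i$ at $\tau(E)$. From $\tau_*B_{i+1}=B_i$ and $B_{i+1}\cdot E=-2K_{S_{i+1}}\cdot E=2$ we get
$$B_{i+1}=\tau^*B_i-2E.$$
The coefficient of $E$ in this reduced divisor is $\mu-2$, so $\mu$ is $2$ or $3$. Thus $\tau$ is a step of Horikawa's process. The process stops at $S$ because $B$ is smooth, and its result is $\pi$ by Lemma 1.1. ∎

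## §4. Log del Pezzo surfaces of Cartier index ≤ 2

A *log del Pezzo surface* is a normal projective surface with only quotient singularities and ample anticanonical divisor. It has *Cartier index $\le2$* if $2K$ is Cartier.

The singular points that will occur are Du Val points, which have index $1$, and the cyclic points $C_{4k,2k-1}=\frac1{4k}(1,2k-1)$, which have index $2$. The minimal resolution of $C_{4k,2k-1}$ is a chain of $k$ curves with self-intersections
$$(-4)\quad(k=1),\qquad(-3,-2,\dots,-2,-3)\quad(k\ge2).\tag{$*$}$$

The *canonical resolution* of a covering of type (P) is defined as follows [Z3, §3]. Let $g_1:S_1\to S_c$ be the minimal resolution, let $g_2:S\to S_1$ blow up all nodes of the chains $(*)$, and put $g=g_1g_2$. Then take the double covering of $S$ branched along the sum of $g^*B_c$ and the proper transforms of these chains.

**Lemma 4.1.** *If $B$ has a component $F$ of genus $\ge2$, then all its other components are rational, and $\pi$ is the canonical resolution of a covering of type* (P).

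*Proof.* By Lemma 1.2, $F^2>0$. Let $\Sigma$ be the set of curves $\Gamma$ with $\Gamma\cdot F=0$, that is, the curves disjoint from $F$. By the Hodge index theorem, every non-zero effective divisor supported on $\Sigma$ has negative square.

The curves in $\Sigma$ are numerically independent. Indeed, a relation can be written $A\equiv A'$ with $A,A'$ effective and without common components. Then $A^2=A'^2=A\cdot A'\ge0$, so $A=A'=0$. Thus $\Sigma$ is finite and has negative definite intersection matrix.

The components of $B-F$ belong to $\Sigma$, so they are $(-4)$-curves. By Lemma 1.2, the other members of $\Sigma$ are $(-1)$-curves and $(-2)$-curves, and the latter miss $B$. Let $\mathcal H$ be the set of $(-1)$-curves in $\Sigma$. For distinct $H,H'\in\mathcal H$, the inequality $(H+H')^2<0$ gives $H\cdot H'=0$. For a $(-2)$-curve $R\in\Sigma$, the inequality $(H+R)^2<0$ gives $H\cdot R\le1$.

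No null divisor is supported on $\Sigma$. By Lemma 1.4, $G(\mathcal H)$ is therefore a disjoint union of paths, and no $(-2)$-curve of $\Sigma$ meets a member of $\mathcal H$. So each connected component of $\Sigma$ is of one of two kinds:

- a negative definite configuration of $(-2)$-curves, hence of type $ADE$;
- a chain $D_1-H_1-D_2-\dots-H_{k-1}-D_k$, with $k\ge1$, $D_j\subset B$ and $H_j\in\mathcal H$.

Let $g_2:S\to S_1$ contract $\mathcal H$. It turns the chains into the chains $(*)$, and it is the blowing-up of all their nodes. By (F3), the image of $\Sigma$ is contracted by a morphism $g_1:S_1\to S_c$ onto a normal projective surface with Du Val points and points $C_{4k,2k-1}$. As $g_1$ contracts no $(-1)$-curve, it is the minimal resolution.

Put $g=g_1g_2$ and $B_c=g(F)$. This smooth curve misses $\operatorname{Sing}S_c$, so it is a Cartier divisor, and
$$B_c=g_*B\sim-2K_{S_c}.$$
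We have $B_c^2=F^2>0$, and by the definition of $\Sigma$ the divisor $B_c$ has positive degree on every curve. By Nakai's criterion it is ample. Hence $(S_c,B_c)$ is of type (P).

Finally, $B$ is the sum of $F=g^*B_c$ and the proper transforms of the chains $(*)$. By Lemma 1.1, $\pi$ is the canonical resolution. ∎

## §5. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Assertion (1) follows from Lemma 1.1, since an Enriques surface is not rational.

Suppose $B\neq0$. If $B$ has a component of genus $\ge2$, Lemma 4.1 gives the first line of the table.

Otherwise $S$ carries a null divisor. Indeed, an elliptic component of $B$ is one by Lemma 1.2, and if there is no such component we use Lemma 2.1. By Lemmas 3.1 and 3.2, $\pi$ is the canonical resolution of a covering of type (Ea) or (Eb). A smooth branch fiber contributes one elliptic curve to $B$ and requires no blowing-up. A singular branch fiber contributes only rational curves, and at least one, by the table in §3. This gives the other four lines, with $\pi=\pi_c$ in the second and third.

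In all cases, $\pi$ and $\pi_c$ agree over the open set where $g$ is an isomorphism. As $X_c$ is normal and finite over $S_c$, it is the normalization of $S_c$ in the function field of $X$. Hence $g\pi=\pi_cf$ for a birational morphism $f:X\to X_c$ commuting with the involutions. Since $X$ contains no $(-1)$-curve, $f$ is the minimal resolution. ∎

*Proof of Corollary 2.* We may assume $B\ne0$. Let $\gamma_i$ be the genera of the components of $B$, and let $n$ be the number of rational components. By (F1) and Lemma 1.2,
$$20\ \ge\ \rho(X)\ \ge\ \rho(S)=10-\tfrac14B^2=10+\sum_i(1-\gamma_i).\tag{$**$}$$
If all components are rational, this gives $n\le10$.

In the fourth line of Theorem 1, and in case (Eb), at most one branch fiber is singular. Since $\rho(S_c)=10$, that fiber has at most $9$ components. The table in §3 then gives $n\le9$.

In case (P), let $\gamma\ge2$ be the genus of $B_c$. We use Smith's inequality [Br, Chapter III]: for a smooth involution of a compact manifold, the sum of the mod $2$ Betti numbers of the fixed locus is at most that of the manifold. Here it reads $(2+2\gamma)+2n\le24$. So $n\le9$, with equality only if $\gamma=2$.

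Thus there are at most ten components. If there are ten, nine are rational and the last has genus $\gamma\le2$, and $(**)$ gives $\rho(X)\ge20-\gamma$. ∎

## References

[A] M. Artin, Some numerical criteria for contractability of curves on algebraic surfaces, *Amer. J. Math.* **84** (1962), 485–496.

[AN] V. A. Alexeev and V. V. Nikulin, Classification of del Pezzo surfaces with log-terminal singularities of index ≤ 2, and involutions on K3 surfaces, *Soviet Math. Dokl.* **39** (1989), 507–511.

[BHPV] W. Barth, K. Hulek, C. Peters and A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

[Br] G. E. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.

[DK] I. Dolgachev and S. Kondō, *Enriques Surfaces II*, Springer, 2025.

[DZ] I. Dolgachev and D.-Q. Zhang, Coble rational surfaces, *Amer. J. Math.* **123** (2001), 79–114.

[GZ] R. V. Gurjar and D.-Q. Zhang, On the fundamental groups of some open rational surfaces, *Math. Ann.* **306** (1996), 15–30.

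[H] E. Horikawa, On deformations of quintic surfaces, *Invent. Math.* **31** (1975), 43–85.

[Ko] S. Kondō, Coble surfaces with finite automorphism group, arXiv:2102.00591.

[N] V. V. Nikulin, Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by 2-reflections, *J. Soviet Math.* **22** (1983), 1401–1475.

[Z1] D.-Q. Zhang, Logarithmic Enriques surfaces, *J. Math. Kyoto Univ.* **31** (1991), 419–466.

[Z2] D.-Q. Zhang, Normal algebraic surfaces with trivial bicanonical divisor, *J. Algebra* **186** (1996), 970–989.

[Z3] D.-Q. Zhang, Quotients of K3 surfaces modulo involutions, *Japan. J. Math.* **24** (1998), 335–366; arXiv:math/9905193.
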